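\documentclass[a4paper]{article}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\US}{\textsc{Universal Stochastic}\xspace}
\newcommand{\SC}{\textsc{Set Cover}\xspace}
\newcommand{\MFL}{\textsc{Metric Facility Location}\xspace}
\newcommand{\NMFL}{\textsc{Non-Metric Facility Location}\xspace}
\newcommand{\LC}{\textsc{Label Cover}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\poly}{\mathrm{poly}}

\title{How Close to a Blind Optimum:\\ Tight Bounds for Universal Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
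\maketitle

\begin{abstract}
\noindent Suppose that each of $n$ clients must be tied to a facility in advance. A random subset of the clients then becomes active, and we pay for the facilities and connections that the active clients use. Adamczyk, Grandoni, Leonardi and W\l{}odarczyk proposed to measure such a mapping against the best mapping fixed in advance. They obtained an $O(\log n)$-approximation for set cover and facility location with correlated clients, and a $6.33$-approximation for metric facility location with independent clients. They left open the metric case in which the distribution is an explicit list of scenarios.

We show that the approximability of this problem is $\Theta(\log\log n)$. We give a deterministic $O(\log\log n)$-approximation, and we prove that improving it by more than a constant factor is NP-hard. The configuration LP has an integrality gap of the same order. The best previous ratio was $O(\log\log(n/p_{\min}))$, where $p_{\min}$ is the smallest activation probability, and no super-constant lower bound was known.

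We also sharpen the two earlier guarantees with a single greedy algorithm. For set cover its ratio is $1+\ln\kappa$, where $\kappa\le n$ is the largest expected number of active elements in a part of a set, given that this part contains an active element. For metric facility location with independent clients its ratio is $1.861$.
\end{abstract}

\section{Introduction}

A universal algorithm decides how to serve every possible request before any request arrives. At run time it only consults a table. When the requests are random, the quality of the table is the expected cost of the entries that get used. Adamczyk, Grandoni, Leonardi and W\l{}odarczyk~\cite{AGLW17} compared this cost with that of the best possible table, which is just as ignorant of the future. This turns universal optimization into an ordinary approximation question.

Their work is our starting point. For \US \SC and \NMFL they gave an $O(\log n)$-approximation, both for explicit lists of scenarios and for independent requests, and for \SC they refined the ratio to $H_n$. For \MFL they obtained the factor $\frac{4e}{e-1}\approx6.33$ when clients are independent, and they asked for a good rounding of their configuration LP in the scenario model. Abbasi et al.~\cite{ABBGST24} made progress on this question with an $O(\log\log(n/p_{\min}))$-approximation, where $p_{\min}$ is the smallest probability with which a client is active. For exponentially small $p_{\min}$ this is no better than $O(\log n)$. To our knowledge, the only hardness known for the problem is the constant inherited from classical facility location~\cite{GK99}.

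\subsection{Our Results and Techniques}

As a function of $n$ alone, the ratio for \SC cannot be improved to $(1-\eps)\ln n$ unless $\mathrm{P}=\mathrm{NP}$, even for a single scenario~\cite{DS14}. A better guarantee must therefore use the distribution or the structure of the costs. We do both. The central question is the following.
\begin{quote}
\emph{How much does the triangle inequality help when the clients are correlated?}
\end{quote}
We show that it brings the ratio down from $\log n$ to $\log\log n$, and no further.

\subsubsection{Universal Stochastic Facility Location}

The input consists of a set $C$ of $n$ clients, a set $F$ of facilities with opening costs $o_f\ge0$, connection costs $d(c,f)\in[0,\infty]$, and a distribution $\pi$ on subsets of $C$. A solution is a mapping $\phi:C\to F$, and its cost is
\[
\cost(\phi)=\E_{X\sim\pi}\Big[\sum_{f\in\phi(X)}o_f+\sum_{c\in X}d(c,\phi(c))\Big].
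\]
All approximation ratios refer to $\OPT=\min_\phi\cost(\phi)$. In the \emph{metric} version, clients and facilities lie at points of a metric space, possibly several at one point, and $d$ is the distance. \US \SC is the case in which clients are elements, facilities are sets, and $d(c,f)$ is $0$ for $c\in f$ and $\infty$ otherwise. We consider two ways of specifying $\pi$.
\begin{itemize}
\item \textbf{Scenario model:} the input lists the possible sets $X$ and their probabilities.
\item \textbf{Independent activation model:} each client $c$ belongs to $X$ with a given probability $p_c$, independently of the others.
\end{itemize}

\subsubsection{Overview of the results}

\paragraph*{Scenario model}
Our main result is a pair of matching bounds for \US \MFL. There is a deterministic $O(\log\log n)$-approximation (Theorem~\ref{thm:upper}), and for some constant $\eps>0$ it is NP-hard to achieve the ratio $\eps\log\log n$ (Theorem~\ref{thm:hard}). The integrality gap of the configuration LP is $\Theta(\log\log n)$ (Theorem~\ref{thm:gap}). This resolves the open problem of~\cite{AGLW17}.

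The lower bound needs the main new idea. A single scenario is easy to handle because a client can use, at a small detour, a facility opened for somebody nearby. We make such detours useless. Every scenario is a copy of a clique cover instance, and the copies are glued together along a product of graphs of large girth, so that each client belongs to many scenarios. In each coordinate, the facility chosen by a client lies in one direction from it, while almost all of its scenarios lie in other directions. Seen from a typical scenario, a facility at moderate distance is then no more useful than an adjacent one. The construction is exponential in a power of the degree of the clique cover instance, and clique cover is hard to approximate within the logarithm of the degree. This gives the double logarithm.

The algorithm follows the two-stage scheme of~\cite{ABBGST24}. The new step replaces their tree, whose depth depends on the spread of the distances, by a tree whose cost-weighted depth is always $O(\log n)$.

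For \US \SC we replace $n$ in the logarithm by the largest number of elements that a scenario and a set have in common (Theorem~\ref{thm:sc} and Corollary~\ref{cor:sc}).

\paragraph*{Independent activation model}
For \US \SC we obtain the ratio $1+\ln(1+\E|X|)$, however large the universe is (Corollary~\ref{cor:sc}). For \US \MFL the same algorithm improves the ratio from $6.33$ to $1.861$ (Theorem~\ref{thm:ind}). We do not claim that this constant is optimal. The multicut and sampling-oracle results of~\cite{AGLW17} are not addressed here.

\subsection{Related work}

Universal set cover and facility location were introduced by Jia et al.~\cite{Jia05} in the worst case. Grandoni et al.~\cite{GGLMSS13} studied stochastic versions. Both papers compare with an optimum that knows the active set.

Our problem is close to submodular facility location, introduced by Svitkina and Tardos~\cite{ST10}, in which a facility serving the clients $B$ costs a monotone submodular function of $B$. Abbasi et al.~\cite{ABBGST24} gave an $O(\log\log n)$-approximation for it, building on a rounding of Bosman and Olver~\cite{BO20}. Recently Elmachtoub, Natura and Neuwohner~\cite{ENN26} proved a matching lower bound in the value-oracle model, together with an integrality gap, and converted the query bound into computational hardness. Their hard functions are matroid rank functions, and their method hides information from the algorithm. In the scenario model the function is a coverage function that is written out in the input, so their theorem does not apply. Our construction is different, and it also gives NP-hardness of submodular facility location for explicit coverage functions (Corollary~\ref{cor:sfl}).

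Our greedy algorithm is a weighted variant of those in~\cite{ST10,AGLW17}, and its metric analysis rests on the factor-revealing LP of Jain et al.~\cite{JMMSV03}. Hajiaghayi, Mahdian and Mirrokni~\cite{HMM03} obtained $1.861$ in the same way for opening costs that are concave in the number of clients. That setting covers independent clients with equal probabilities. For arbitrary probabilities, the analysis of~\cite{AGLW17} first loses a factor $\frac e{e-1}$. Multiplying it by the threshold $1.463$ of classical facility location (see~\cite{GK99,HMM26}) would still give more than $2.3$.

The hardness of clique cover that we need starts from the set cover reduction of Lund and Yannakakis~\cite{LY94}. Set systems with small sets were treated by Trevisan~\cite{Tre01}, and set systems with small intersections by Kumar, Arya and Ramesh~\cite{KAR00} and Sandeep~\cite{San21}. We need a deterministic polynomial-time reduction with a growing degree, so we give a full proof in Appendix~\ref{app:cc}.

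\section{Preliminaries}

For $B\subseteq C$ let $g(B)=\mP_{X\sim\pi}[X\cap B\ne\emptyset]$. Write $p_c=g(\{c\})$ and $p(B)=\sum_{c\in B}p_c$. Clients that are never active do not affect the cost, so we assume $p_c>0$. The function $g$ is monotone and submodular with $g(\emptyset)=0$, and hence subadditive. We call $g$ \emph{computable} if its values are rationals with a common denominator of polynomial length and can be evaluated in polynomial time. This holds in both models. Define
\[
W_f(B)=o_f\,g(B)+\sum_{c\in B}p_c\,d(c,f).
\]
Then $\cost(\phi)=\sum_fW_f(\phi^{-1}(f))$, and we use the same formula for partial mappings. Each $W_f$ is monotone and subadditive. Thus any collection of pairs $(f,B)$ yields a mapping of the clients that they contain, of cost at most the sum of the values $W_f(B)$.

The configuration LP of~\cite{AGLW17} is
\begin{align*}
\min\quad&\sum_{f\in F}\sum_{B\subseteq C}W_f(B)\,y^f_B&&\text{(CONF-LP)}\\
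\text{s.t.}\quad&\sum_{f\in F}\sum_{B\ni c}y^f_B\ge1&&\forall_{c\in C}\\
&y^f_B\ge0&&\forall_{f\in F}\,\forall_{B\subseteq C}.
\end{align*}
Its value $\LP$ is at most $\OPT$. Submodular functions can be minimized in polynomial time~\cite{IFF01}, which gives a separation oracle for the dual. So for computable $g$ the program can be solved in polynomial time~\cite{AGLW17}.

For $w\in\mathbb{R}_{\ge0}^C$, the Lov\'asz extension of $g$ is $\hat g(w)=\int_0^\infty g(\{c:w_c\ge s\})\,ds$. It is monotone and positively homogeneous, and it equals $g(B)$ on the indicator vector of $B$. It is convex~\cite{Lov83}, and therefore $\hat g(w+w')\le\hat g(w)+\hat g(w')$.

\section{Universal Set Cover}
\label{sec:sc}

In this section the connection costs are arbitrary, so we treat \SC and \NMFL together. Let
\[
\kappa=\max_B\frac{p(B)}{g(B)}=\max_B\ \E\big[\,|X\cap B|\ \big|\ X\cap B\ne\emptyset\,\big],
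\]
where $B$ ranges over the nonempty sets with $W_f(B)<\infty$ for some $f$. For \SC these are the nonempty subsets of the input sets. Clearly $1\le\kappa\le n$.

The algorithm keeps for each facility a set $A_f$ of assigned clients, initially empty. In each step it chooses a facility $f$ and a nonempty set $B$ of unassigned clients that minimize
\[
\frac{W_f(A_f\cup B)-W_f(A_f)}{p(B)}.
\]
It adds $B$ to $A_f$ and gives each $c\in B$ a \emph{price} $\alpha_c$ equal to this ratio. The cost of the final mapping is $\sum_cp_c\alpha_c$. Note that the denominator is the expected number of active clients in $B$, whereas~\cite{AGLW17} divides by $|B|$.

A step takes polynomial time when $g$ is computable. Indeed, for fixed $f$ and $\lambda$, a ratio below $\lambda$ exists exactly when the submodular function $B\mapsto W_f(A_f\cup B)-W_f(A_f)-\lambda p(B)$, defined on the unassigned clients at finite distance from $f$, has a negative minimum. Distinct ratios differ by at least $2^{-\poly}$, so binary search finds the smallest.

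\begin{lemma}\label{lem:price}
Prices do not decrease from one step to the next. Moreover, for every facility $f$ and every nonempty $T\subseteq C$,
\begin{equation}\label{eq:price}
p(T)\cdot\min_{c\in T}\alpha_c\le W_f(T).
\end{equation}
\end{lemma}
\begin{proof}
Consider consecutive choices $(f,B)$ and $(f',B')$. If $f'\ne f$, then $(f',B')$ was available in the earlier step with the same ratio. If $f'=f$, then $(f,B\cup B')$ was available, and its ratio was a weighted average of the two prices. In both cases the later price is at least the earlier one.

For~\eqref{eq:price}, look at the first step that assigns a client of $T$. The pair $(f,T)$ is available in this step, and by subadditivity its ratio is at most $W_f(T)/p(T)$.
\end{proof}

\begin{theorem}\label{thm:sc}
If $g$ is computable, then \US \SC and \US \NMFL admit a deterministic polynomial-time $(1+\ln\kappa)$-approximation.
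\end{theorem}
\begin{proof}
Fix a facility $f$ and a nonempty set $B$ with $W:=W_f(B)<\infty$. List $B$ as $c_1,\dots,c_k$ in order of non-increasing price, and put $P_j=p(\{c_1,\dots,c_j\})$. Inequality~\eqref{eq:price}, applied to $\{c_1,\dots,c_j\}$ and to $\{c_j\}$, gives
\[
\alpha_{c_j}\le W/P_j\qquad\text{and}\qquad\alpha_{c_j}\le o_f+d(c_j,f).
\]
For $x\in(P_{j-1},P_j]$ write $c(x)=c_j$. Since $g(B)\le p(B)$,
\[
\sum_{c\in B}p_c\alpha_c=\int_0^{p(B)}\alpha_{c(x)}\,dx
\le\int_0^{g(B)}\big(o_f+d(c(x),f)\big)\,dx+\int_{g(B)}^{p(B)}\frac Wx\,dx\le(1+\ln\kappa)\,W.
\]
Now sum over the pairs $(f,\phi^{-1}(f))$ of an optimal mapping $\phi$.
\end{proof}

\begin{corollary}\label{cor:sc}
\US \SC can be approximated within $1+\ln\max_{X,S}|X\cap S|$ in the scenario model, and within $1+\ln(1+\max_Sp(S))\le1+\ln(1+\E|X|)$ in the independent activation model. Here $S$ ranges over the input sets and $X$ over the scenarios.
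\end{corollary}
\begin{proof}
The first bound follows from the second formula for $\kappa$. For independent elements, $g(B)\ge1-e^{-p(B)}\ge p(B)/(1+p(B))$.
\end{proof}

Taking the better of this mapping and the one from~\cite{AGLW17} gives the ratio $\min\{H_n,1+\ln\kappa\}$. The leading term $\ln\kappa$ is optimal: when all elements are always active, $\kappa$ is the size of the largest set, and the ratio $\ln\kappa-O(\ln\ln\kappa)$ is NP-hard~\cite{Tre01}.

\section{Metric Facility Location in the Independent Activation Model}

\begin{theorem}\label{thm:ind}
In the independent activation model, the algorithm of Section~\ref{sec:sc} is a $1.861$-approximation for \US \MFL.
\end{theorem}

We use the following bound on a factor-revealing LP.

\begin{lemma}[Jain et al.~\cite{JMMSV03}]\label{lem:jmmsv}
Let $\alpha_1\le\dots\le\alpha_k$, $d_1,\dots,d_k$ and $o$ be nonnegative. Suppose that $\alpha_j\le\alpha_l+d_j+d_l$ for all $j,l$, and that $\sum_{l\ge j}\max(\alpha_j-d_l,0)\le o$ for all $j$. Then $\sum_j\alpha_j\le1.861\,(o+\sum_jd_j)$.
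\end{lemma}

Independence enters only through the next lemma. The point is that all outside clients see the same marginal opening cost per unit of probability at a given facility.

\begin{lemma}\label{lem:lip}
For any two clients $c,c'$ we have $\alpha_c\le\alpha_{c'}+d(c,c')$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:price} we may assume that $c'$ is assigned in an earlier step than $c$. Let $(f,B)$ be the choice in that step, let $A$ be the set $A_f$ just before it, and let $A'=(A\cup B)\setminus\{c'\}$. By the greedy rule,
\[
W_f(A\cup B)-W_f(A)=\alpha_{c'}\,p(B)\qquad\text{and}\qquad W_f(A')-W_f(A)\ge\alpha_{c'}\,p(B\setminus\{c'\}).
\]
Hence $W_f(A'\cup\{c'\})-W_f(A')\le\alpha_{c'}p_{c'}$.

Put $s(T)=\prod_{u\in T}(1-p_u)$. By independence, $g(T\cup\{u\})-g(T)=p_u\,s(T)$ for $u\notin T$. So the last inequality reads $d(c',f)+o_f\,s(A')\le\alpha_{c'}$. When $c$ is assigned, we have $A_f\supseteq A'$, and the pair $(f,\{c\})$ is available. Therefore
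\[
\alpha_c\le d(c,f)+o_f\,s(A')\le\alpha_{c'}+d(c,f)-d(c',f)\le\alpha_{c'}+d(c,c').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Fix $f$ and a nonempty $B\subseteq C$, and write $d_c=d(c,f)$. Lemma~\ref{lem:lip} gives $\alpha_c\le\alpha_{c'}+d_c+d_{c'}$. For $c\in B$, apply~\eqref{eq:price} to $T=\{u\in B:\alpha_u\ge\alpha_c,\ d_u<\alpha_c\}$, if this set is nonempty. We obtain
\[
\sum_{u\in B:\,\alpha_u\ge\alpha_c}p_u\max(\alpha_c-d_u,0)\le o_f\,g(B).
\]
Let $M$ be a common denominator of the probabilities. Take $Mp_c$ copies of the pair $(\alpha_c,d_c)$ for each $c\in B$, and sort them by price. They satisfy the assumptions of Lemma~\ref{lem:jmmsv} with $o=Mo_f\,g(B)$. Dividing its conclusion by $M$ gives $\sum_{c\in B}p_c\alpha_c\le1.861\,W_f(B)$. Summing over an optimal mapping completes the proof.
\end{proof}

\section{Metric Facility Location in the Scenario Model}

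We give the algorithm in Section~\ref{sec:upper} and the matching lower bound in Section~\ref{sec:lower}.

\subsection{Rounding the Configuration LP}
\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $g$ is computable, then for \US \MFL one can find in deterministic polynomial time a mapping of cost $O(\log\log n)\cdot\LP$.
\end{theorem}

Assume $n\ge3$, and take a basic optimal solution $y$ of (CONF-LP). There are $n$ covering constraints, so at most $n$ variables are positive. We discard the facilities that $y$ does not use, and from now on $|F|\le n$. Let $z^f_c=\sum_{B\ni c}y^f_B$, and decrease these values until $\sum_fz^f_c=1$ for every $c$. Put $\bar d_c=\sum_fz^f_c\,d(c,f)$. By the properties of $\hat g$,
\begin{equation}\label{eq:z}
\sum_fo_f\,\hat g(z^f)+\sum_cp_c\,\bar d_c\le\LP.
\end{equation}

The first stage is the sampling step of~\cite{ABBGST24}.

\begin{lemma}\label{lem:stage1}
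One can find in polynomial time a partial mapping $\phi_1$, leaving a set $C'$ of clients unassigned, such that
\[
\cost(\phi_1)+\ln n\cdot\sum_{c\in C'}p_c\,\bar d_c\le(\lceil\ln\ln n\rceil+1)\cdot\LP.
\]
\end{lemma}
\begin{proof}
Perform $\lceil\ln\ln n\rceil$ rounds. In each round, every facility $f$ draws an independent uniform $t\in(0,1]$ and takes the set $B=\{c:z^f_c\ge t\}$. By~\eqref{eq:z}, the values $W_f(B)$ of one round have expected sum at most $\LP$. A round misses $c$ with probability $\prod_f(1-z^f_c)\le1/e$, so $\mP[c\in C']\le1/\ln n$. Thus the inequality holds in expectation, even with $\cost(\phi_1)$ replaced by the sum of all the values $W_f(B)$. Each draw has at most $n+1$ outcomes, and the conditional expectations are explicit sums of products. So we can fix the draws one at a time.
\end{proof}

The second stage uses a form of the level-set argument of Bosman and Olver~\cite{BO20}.

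\begin{lemma}\label{lem:level}
Let $w\in[0,1]^C$ and $K>0$. There is $t\in(0,1]$ such that the set $B=\{c:w_c\ge t\}$ and the vector $\bar w$ obtained from $w$ by zeroing the entries in $B$ satisfy
\[
g(B)\le K\big(\hat g(w)-\hat g(\bar w)\big)+\frac K{e^K-1}\,\hat g(w).
\]
\end{lemma}
\begin{proof}
Let $G(s)=g(\{c:w_c\ge s\})$. Since $\bar w_c\le\min(w_c,t)$, we have $\hat g(w)-\hat g(\bar w)\ge\int_t^1G(s)\,ds$. Draw $t$ with distribution function $\Phi(s)=(e^{Ks}-1)/(e^K-1)$ on $(0,1]$. Its density is $K\Phi(s)+K/(e^K-1)$, so
\[
\E[G(t)]=K\int_0^1\Phi(s)G(s)\,ds+\frac K{e^K-1}\int_0^1G(s)\,ds
=K\,\E\Big[\int_t^1G(s)\,ds\Big]+\frac K{e^K-1}\,\hat g(w).
\]
Hence some $t$ works.
\end{proof}

There are at most $n+1$ level sets, so a suitable one can be found by trying them all. The next lemma is where we remove the dependence on $p_{\min}$. It makes no assumption on the depth of the laminar family.

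\begin{lemma}\label{lem:laminar}
Let $m=|F|$ and let $(F_c)_{c\in C'}$ be a laminar family of subsets of $F$. For each $c\in C'$, let $(x^f_c)_{f\in F}$ be a probability vector supported on $F_c$. One can find in polynomial time a mapping $\phi:C'\to F$ with $\phi(c)\in F_c$ for all $c$ and
\[
\sum_fo_f\,g(\phi^{-1}(f))\le4\lceil\ln(3+\log_2m)\rceil\sum_fo_f\,\hat g(x^f).
\]
\end{lemma}
\begin{proof}
Round every positive $o_f$ up to a power of two, which loses a factor $2$. Add $F$ and all singletons to the family. Now each member with more than one element is partitioned by its maximal proper submembers, which we call its \emph{parts}.

We choose a \emph{leader} $\rho(L)\in L$ for each member $L$, from small members to large ones. A singleton is led by its element. Otherwise, among the parts of $L$ with the cheapest leader we take one of largest cardinality, and $L$ inherits its leader. Let $L_f$ be the largest member led by $f$. For $f\ne\rho(F)$, define the \emph{parent} of $f$ to be the leader of the member that has $L_f$ as a part. This makes $F$ a rooted tree. We write $f\preceq f'$ if $f'=f$ or $f'$ is an ancestor of $f$. The tree has two properties.
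\begin{enumerate}
\item[(a)] For $f\in F_c$ we have $f\preceq\rho(F_c)$, and the path between these two nodes lies in $F_c$. Indeed, the path consists of the leaders of the members between $\{f\}$ and $F_c$.
\item[(b)] For every $f$ we have $\sum_{f'\succeq f}o_{f'}\le D\,o_f$, where $D=2+\log_2m$. To see this, consider a step from a node $f'$ to its parent $f''$. Either $o_{f''}\le o_{f'}/2$, or the costs are equal. In the latter case the tie-breaking rule gives $|L_{f''}|\ge2|L_{f'}|$. So at most $\log_2m$ steps on the way to the root keep the cost, and each of them adds at most $o_f$ to the sum. The node $f$ and the other steps add at most $2o_f$.
\end{enumerate}

Let $K=\lceil\ln(D+1)\rceil$, so that $e^K-1\ge D$. We process the tree from the leaves upwards. At a node $f$ we set
\[
w^f=x^f+\sum_{f'\text{ child of }f}\bar w^{f'},
\]
and obtain $B_f$ and $\bar w^f$ by applying Lemma~\ref{lem:level} to $w^f$. By induction $w^f\le\sum_{f'\preceq f}x^{f'}$, so the entries of $w^f$ are at most $1$.

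Every client $c$ lies in $B_f$ for some $f\in F_c$. Otherwise, by (a), all of its mass would reach $f=\rho(F_c)$, and $w^f_c=1$ would force $c\in B_f$. We map $c$ to such a facility.

It remains to bound $\sum_fo_f\,g(B_f)$. Let $Z=\sum_fo_f\,\hat g(x^f)$. A parent costs no more than its child, so
\[
o_f\,\hat g(w^f)\le o_f\,\hat g(x^f)+\sum_{f'\text{ child of }f}o_{f'}\,\hat g(\bar w^{f'}).
\]
Summing over $f$ gives $\sum_fo_f\big(\hat g(w^f)-\hat g(\bar w^f)\big)\le Z$. By (b),
\[
\sum_fo_f\,\hat g(w^f)\le\sum_{f'}\hat g(x^{f'})\sum_{f\succeq f'}o_f\le DZ.
\]
Lemma~\ref{lem:level} now yields $\sum_fo_f\,g(B_f)\le KZ+\frac KD\cdot DZ=2KZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute $\phi_1$ and $C'$ by Lemma~\ref{lem:stage1}. We use the deterministic form of the tree embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT04}. Given a metric $d$ on $N$ points and nonnegative weights on pairs, it finds in polynomial time an ultrametric $d'\ge d$ whose weighted sum of distances is $O(\log N)$ times that of $d$.

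Apply it to the at most $2n$ points occupied by $C'\cup F$, with weight $p_cz^f_c$ on the pair $(c,f)$. For $c\in C'$ let
\[
r_c=2\sum_fz^f_c\,d'(c,f)\qquad\text{and}\qquad F_c=\{f:d'(c,f)\le r_c\}.
\]
Balls in an ultrametric form a laminar family. By Markov's inequality, $\sum_{f\in F_c}z^f_c\ge1/2$. Restricting $z_c$ to $F_c$ and normalizing gives vectors $x^f\le2z^f$.

Lemma~\ref{lem:laminar} and~\eqref{eq:z} produce a mapping $\phi_2$ of $C'$ with opening cost $O(\log\log n)\cdot\LP$. Its connection cost is at most $\sum_{c\in C'}p_cr_c=O(\log n)\sum_{c\in C'}p_c\bar d_c$. By Lemma~\ref{lem:stage1}, this quantity and $\cost(\phi_1)$ are also $O(\log\log n)\cdot\LP$. We return the union of $\phi_1$ and $\phi_2$.
\end{proof}

\subsection{A Matching Lower Bound}
\label{sec:lower}

\begin{theorem}\label{thm:hard}
There is a constant $\eps>0$ such that it is NP-hard to approximate \US \MFL in the scenario model within $\eps\log\log n$. This holds even if all opening costs equal $1$ and the scenario is drawn uniformly from the list.
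\end{theorem}

For a graph $H$, let $\cc(H)$ be the least number of cliques that cover its vertices, and let $\cc^*(H)$ be the value of the fractional relaxation. The following lemma is the core of the proof.

\begin{lemma}\label{lem:reduction}
Let $H$ have $N$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. In time $N^{O(1)}2^{O(\Delta^6)}$ one can build a metric instance with unit opening costs, a uniformly drawn scenario, and at most $N2^{O(\Delta^6)}$ clients, such that
\[
\tfrac12\cc(H)\le\OPT\le2\cc(H)\qquad\text{and}\qquad\LP\le2\cc^*(H).
\]
\end{lemma}

Put $R=\Delta+1$. Every clique has at most $R$ vertices, so $\cc(H)\ge N/R$.

We first encode adjacency in $H$ by strings over $\{0,1,*\}$. Two strings \emph{conflict} if in some position one has $0$ and the other has $1$. To keep the reduction polynomial, the length of the strings must not depend on $N$. We can achieve this because only nearby vertices need to be told apart. The tool is the polynomial construction of cover-free families~\cite{KS64,Lin92}.

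\begin{lemma}\label{lem:strings}
In time polynomial in $N$ and $\Delta$ one can find strings $a(v)\in\{0,1,*\}^k$ for $v\in V(H)$, with $k=O(\Delta^4)$, such that:
\begin{enumerate}
\item[(i)] the strings of adjacent vertices do not conflict;
\item[(ii)] the strings of distinct non-adjacent vertices at distance at most $2R$ conflict.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=2R+2$ and take a prime $r$ with $hR<r\le2hR$. Each vertex has fewer than $\Delta^h\le r^h$ other vertices within distance $2R+1$. So we can greedily give every $v$ a polynomial $P_v$ of degree less than $h$ over $\mathbb{F}_r$, in such a way that distinct vertices within distance $2R+1$ get distinct polynomials.

Positions are pairs $(\xi,\zeta)\in\mathbb{F}_r^2$, so $k=r^2$. Let $\Gamma[v]$ be the closed neighborhood of $v$. In position $(\xi,\zeta)$ the string $a(v)$ has
\[
1\ \text{ if }P_v(\xi)=\zeta,\qquad0\ \text{ if }P_w(\xi)\ne\zeta\text{ for all }w\in\Gamma[v],\qquad*\ \text{ otherwise.}
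\]
Property (i) is immediate. Let $v,v'$ be as in (ii). Each of the at most $R$ polynomials $P_w$ with $w\in\Gamma[v']$ differs from $P_v$, and so agrees with it in fewer than $h$ points. Since $r>hR$, at some point $\xi$ none of them agrees with $P_v$. In position $(\xi,P_v(\xi))$, the string $a(v)$ has $1$ and $a(v')$ has $0$.
\end{proof}

\paragraph*{The instance}
For every prime $L$ and integer $h\ge2$, Lazebnik and Ustimenko~\cite{LU95} give an explicit $L$-regular bipartite graph with $2L^h$ vertices and girth at least $h+4$. Let $G$ be this graph for $h=2R$ and a prime $L\in[2kR,4kR]$. Call its sides $0$ and $1$.

For a tuple of edges $u\in E(G)^k$ and a string $a\in\{0,1,*\}^k$, let $u[a]$ be the following tuple. Its $j$-th entry is the edge $u_j$ if $a_j=*$, and the endpoint of $u_j$ on side $a_j$ otherwise. One may picture $u$ as a $k$-dimensional cube and $u[a]$ as one of its faces.
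\begin{itemize}
\item \textbf{Facilities.} There is a facility of cost $1$ at every point of $V(H)\times V(G)^k$.
\item \textbf{Metric.} With $d_H$ and $d_G$ denoting shortest-path distances,
\[
d\big((v,x),(v',x')\big)=\frac1R\min\Big\{R,\ \max\big\{d_H(v,v'),\ \max_jd_G(x_j,x'_j)\big\}\Big\}.
\]
\item \textbf{Clients.} The clients are the distinct pairs $(v,u[a(v)])$ with $v\in V(H)$ and $u\in E(G)^k$. We call $v$ the \emph{type} of the client. The client $(v,\sigma)$ is located at the point obtained by replacing each edge entry of $\sigma$ by its endpoint on side $0$.
\item \textbf{Scenarios.} We draw $u\in E(G)^k$ uniformly and activate $X_u=\{(v,u[a(v)]):v\in V(H)\}$.
\end{itemize}
Each scenario contains exactly one client of each type. Both $|V(G)|^k$ and $|E(G)|^k$ are $L^{O(Rk)}=2^{O(\Delta^6)}$, which gives the size and time bounds in Lemma~\ref{lem:reduction}.

\begin{lemma}\label{lem:complete}
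We have $\OPT\le2\cc(H)$ and $\LP\le2\cc^*(H)$.
\end{lemma}
\begin{proof}
Let $Q$ be a nonempty clique, and fix $v_Q\in Q$. By Lemma~\ref{lem:strings}(i), some $b\in\{0,1\}^k$ conflicts with none of the strings $a(v)$, $v\in Q$. Define a partial mapping on the clients with type in $Q$ by
\[
\phi_Q\big(v,u[a(v)]\big)=(v_Q,u[b]).
\]
This is well defined, because $u[a(v)]$ determines $u[b]$. Each client travels a distance of at most $1/R$. In the scenario $X_u$, the mapping serves $|Q|\le R$ clients and uses only the facility $(v_Q,u[b])$. Hence $\cost(\phi_Q)\le2$.

Combining the mappings $\phi_Q$ over a minimum clique cover gives the first bound. For the second, take an optimal fractional cover $(x_Q)$. For every $Q$ and $f$, add $x_Q$ to the variable $y^f_B$ with $B=\phi_Q^{-1}(f)$. The resulting solution is feasible and has value $\sum_Qx_Q\cost(\phi_Q)$.
\end{proof}

\begin{lemma}\label{lem:sound}
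Every mapping $\phi$ satisfies $\cost(\phi)\ge\cc(H)/2$.
\end{lemma}
\begin{proof}
For $x\in V(G)^k$ and $u\in E(G)^k$, define $b(x,u)\in\{0,1\}^k$ as follows. Its $j$-th entry is the side of the endpoint of $u_j$ that is closer to $x_j$. Since $G$ is bipartite, a tie occurs only if both distances are infinite, and then we choose $0$.

Consider a client $c=(v,\sigma)\in X_u$, and let $\phi(c)=(w,x)$. We call $c$ \emph{far} if $d(c,\phi(c))=1$. Otherwise we call it \emph{bad in $u$} if $a(v)$ conflicts with $b(x,u)$, and \emph{good in $u$} if it does not.

We claim that the types of the good clients of $X_u$ mapped to one facility $(w,x)$ form a clique. Let $v\ne v'$ be two such types. Neither $a(v)$ nor $a(v')$ conflicts with the binary string $b(x,u)$, so they do not conflict with each other. Neither client is far, so $d_H(v,v')\le d_H(v,w)+d_H(w,v')<2R$. By Lemma~\ref{lem:strings}(ii), $v$ and $v'$ are adjacent.

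Now cover $H$ with one clique for each facility in $\phi(X_u)$, and one singleton for each far or bad client. In the scenario $X_u$, each of these facilities costs $1$ and each far client pays $1$. Taking expectations over $u$,
\begin{equation}\label{eq:decode}
\cc(H)\le\cost(\phi)+\E_u[\text{number of clients of $X_u$ that are bad in $u$}].
\end{equation}

To bound the last term, fix a type $v$ and condition on $\sigma=u[a(v)]$. This fixes the client $c=(v,\sigma)$ and hence its facility $(w,x)$. Suppose that $c$ is not far, and let $j$ be a position with $a_j(v)\ne*$. Then $\sigma_j$ is a vertex on side $a_j(v)$ with $d_G(\sigma_j,x_j)<R$. Under the conditioning, $u_j$ is uniform among the $L$ edges at $\sigma_j$.

A conflict in position $j$ means that the other endpoint of $u_j$ is closer to $x_j$ than $\sigma_j$ is. At most one neighbor of $\sigma_j$ has this property. Indeed, two such neighbors would give two different shortest paths from $\sigma_j$ to $x_j$, and so a cycle of length less than $2R$. By a union bound over the positions, $c$ is bad with probability at most $k/L\le1/(2R)$.

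The last term of~\eqref{eq:decode} is therefore at most $N/(2R)\le\cc(H)/2$.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} prove Lemma~\ref{lem:reduction}. The remaining ingredient is proved in Appendix~\ref{app:cc}.

\begin{lemma}\label{lem:cc}
There is a deterministic algorithm that takes a 3SAT formula of size $s$ and a sufficiently large integer $\ell\le\log_2\log_2s$, runs in time $s^{O(1)}2^{2^{O(\ell)}}$, and outputs a number $K$ and a graph $H$ of maximum degree $2^{O(\ell)}$. If the formula is satisfiable, then $\cc(H)\le K$. Otherwise $\cc(H)>\ell K/8$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:cc} and then Lemma~\ref{lem:reduction}. For some absolute constant $\gamma\ge1$, the total time is at most $\big(s\cdot2^{2^{\gamma\ell}}\big)^{O(1)}$. With $\ell=\lfloor\gamma^{-1}\log_2\log_2s\rfloor$ this is polynomial in $s$. In particular $n\le s^{O(1)}$, and so $\ell=\Omega(\log\log n)$.

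A satisfiable formula gives $\OPT\le2K$, and an unsatisfiable one gives $\OPT>\ell K/16$. The cost of a mapping can be evaluated exactly, so an $(\ell/32)$-approximation would decide 3SAT.
\end{proof}

The same construction limits every rounding of the LP, with no complexity assumption.

\begin{theorem}\label{thm:gap}
The worst integrality gap of (CONF-LP) on metric instances with at most $n$ clients in the scenario model is $\Theta(\log\log n)$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound we use the complement of the classical shift graph. The vertices of $H$ are the ordered pairs $(i,j)$ of distinct elements of $[m]=\{1,\dots,m\}$. Two distinct vertices are adjacent unless the second entry of one equals the first entry of the other.

For a uniformly random $I\subseteq[m]$, the set $\{(i,j):i\in I,\ j\notin I\}$ is a clique that contains each vertex with probability $1/4$. Thus $\cc^*(H)\le4$.

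Now take any clique cover, and let $Z_i$ be the set of its cliques that contain a vertex with first entry $i$. A clique containing $(i,j)$ lies in $Z_i\setminus Z_j$. So the sets $Z_i$ are distinct, and $\cc(H)\ge\log_2m$.

Lemma~\ref{lem:reduction} with $\Delta=m^2$ gives an instance with $2^{O(m^{12})}$ clients and $\OPT/\LP\ge(\log_2m)/16$.
\end{proof}

In submodular facility location the objective is $\sum_fg(\phi^{-1}(f))+\sum_cd(c,\phi(c))$, with unweighted distances.

\begin{corollary}\label{cor:sfl}
For some $\eps>0$ it is NP-hard to approximate submodular facility location within $\eps\log\log n$, even when $g$ is an explicitly given coverage function.
\end{corollary}
\begin{proof}
In the instance of Theorem~\ref{thm:hard}, let $M=|E(G)|^k$. Replace each client $c$ by $Mp_c$ copies that share its location and its scenarios, and divide all distances by $M$. The size remains polynomial. Moving all copies of $c$ to the nearest facility used by any of them does not increase the cost. For assignments that keep copies together, the two objectives coincide.
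\end{proof}

\appendix

\section{Clique Cover: proof of Lemma~\ref{lem:cc}}
\label{app:cc}

We pass from 3SAT to \LC on a regular graph, then to set cover with small sets and small frequencies, and finally to clique cover. Throughout, $\ell$ is sufficiently large and at most $\log_2\log_2s$.

An instance of \LC is a bipartite multigraph with an alphabet $\Sigma$ and a partial map $\psi_e:\Sigma\to\Sigma$ for each edge. A labeling of the vertices satisfies the edge $e=vw$, with $v$ on the left, if $\psi_e$ maps the label of $v$ to the label of $w$. The \emph{value} of the instance is the largest fraction of edges that a labeling can satisfy. We use two known theorems.

\begin{theorem}[Moshkovitz and Raz~\cite{MR10}]\label{thm:mr}
There is a constant $\beta\ge1$ such that, for every $\delta$ with $1/\log_2\log_2s\le\delta\le1/2$, a 3SAT formula of size $s$ can be reduced in time $s^{O(1)}$ to \LC with $|\Sigma|\le2^{(1/\delta)^\beta}$. The value is $1$ if the formula is satisfiable, and at most $\delta$ otherwise.
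\end{theorem}

\begin{theorem}[Dinur and Steurer~\cite{DS14}]\label{thm:ds}
If a \LC instance has value at most $\delta$, then its $r$-fold parallel repetition has value at most $(4\delta)^{r/4}$.
\end{theorem}

The next step is the usual replacement of vertices by expanders, which goes back to~\cite{PY91}.

\begin{lemma}\label{lem:lc}
In time $s^{O(1)}$ the formula can be reduced to \LC on a regular multigraph whose degree and alphabet size are $2^{O(\ell)}$. The value is $1$ if the formula is satisfiable, and at most $2\ell^{-3}$ otherwise.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:mr} with $\delta=\ell^{-1/\beta}$, and repeat the instance $\lceil16\beta\rceil$ times in parallel. The alphabet now has size $2^{O(\ell)}$. By Theorem~\ref{thm:ds}, the value in the unsatisfiable case is $O(\ell^{-4})\le\ell^{-3}$.

Let $\lambda=\ell^{-3}/\sqrt{|\Sigma|}$. Powers of explicit constant-degree expanders (see~\cite{AB09}) give, on any number of vertices, a $\Lambda$-regular multigraph whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value. Here $\Lambda=\poly(1/\lambda)=2^{O(\ell)}$. For each vertex $v$, place such an expander on the set $E_v$ of edges at $v$.

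The new vertices are the pairs $(v,e)$ with $e\in E_v$. For each old edge $e=vw$, each neighbor $e'$ of $e$ in the expander of $v$, and each neighbor $e''$ of $e$ in the expander of $w$, join $(v,e')$ to $(w,e'')$ with the map $\psi_e$. The new graph is $\Lambda^2$-regular, and value $1$ is preserved.

Fix a labeling of the new vertices. Let $P_v$ be the distribution of the label of $(v,e')$ for a uniform $e'\in E_v$. Let $P_{v,e}$ be its distribution when $e'$ is a uniform neighbor of $e$. For each label $a$, the eigenvalue bound gives $\E_{e\in E_v}(P_{v,e}(a)-P_v(a))^2\le\lambda^2P_v(a)$. Hence
\[
\E_{e\in E_v}\|P_{v,e}-P_v\|_1\le\lambda\sum_a\sqrt{P_v(a)}\le\lambda\sqrt{|\Sigma|}=\ell^{-3}.
\]
The fraction of satisfied new edges is the average, over old edges $e=vw$, of $\mP[\psi_e(a)=b]$ for independent $a\sim P_{v,e}$ and $b\sim P_{w,e}$. Replacing these distributions by $P_v$ and $P_w$ changes the average by at most $\frac12\ell^{-3}+\frac12\ell^{-3}$. After the replacement, the average is the expected value of a random labeling of the old instance, which is at most $\ell^{-3}$ in the unsatisfiable case.
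\end{proof}

Both remaining steps use a small sample space. A \emph{box} in $[q]^D$ is a product $A_1\times\dots\times A_D$ of subsets of $[q]$, and its \emph{volume} is $\prod_j(|A_j|/q)$.

\begin{lemma}\label{lem:box}
Let $q\ge2$, $D\ge1$, $0<\eta<1$ and $M=\lceil qD/\eta^2\rceil$. In time $2^{\poly(q,D,1/\eta)}$ one can find points $y^1,\dots,y^M\in[q]^D$ such that, for every box, the fraction of indices $i$ with $y^i$ in the box is within $\eta$ of its volume.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, independent uniform points fail for a given box with probability at most $2e^{-2qD}$. There are at most $2^{qD}$ boxes, so a suitable list exists. Exhaustive search finds one.
\end{proof}

We next apply the reduction of Lund and Yannakakis~\cite{LY94}. Write $\tau$ for the minimum number of sets in a cover.

\begin{lemma}\label{lem:setcover}
In time $s^{O(1)}2^{2^{O(\ell)}}$ the formula can be reduced to a number $K_0$ and a set cover instance in which all set sizes and element frequencies are $2^{O(\ell)}$. If the formula is satisfiable, then $\tau\le K_0$. Otherwise $\tau>\ell K_0/4$.
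\end{lemma}
\begin{proof}
Take the instance of Lemma~\ref{lem:lc}, and let $K_0$ be its number of vertices. Take $y^1,\dots,y^M\in\{1,2\}^\Sigma$ from Lemma~\ref{lem:box} with $\eta=2^{-\ell-1}$. The elements are the pairs $(e,i)$, where $e$ is an edge and $i\in[M]$. For a left vertex $v$, a right vertex $w$ and labels $a,b$, define
\[
S_{v,a}=\{(e,i):e\ni v,\ \psi_e(a)\text{ is defined},\ y^i_{\psi_e(a)}=1\},\qquad
S_{w,b}=\{(e,i):e\ni w,\ y^i_b=2\}.
\]
Sizes and frequencies are $2^{O(\ell)}$. A labeling that satisfies all edges gives a cover by $K_0$ sets. (If some element lies in no set, the formula is therefore unsatisfiable, and we output a one-element instance with $K_0=0$ instead.)

Conversely, consider a cover by at most $\ell K_0/4$ sets. For each vertex $v$, let $T_v$ be the set of labels $a$ such that $S_{v,a}$ is in the cover. The graph is regular, so $|T_v|+|T_w|$ has average at most $\ell/2$ over the edges $vw$. Hence it is at most $\ell$ on at least half of the edges.

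Let $e=vw$ be such an edge, and suppose that $\psi_e(T_v)$ and $T_w$ are disjoint. The points equal to $2$ on $\psi_e(T_v)$ and to $1$ on $T_w$ form a box of volume at least $2^{-\ell}>\eta$. This box contains some $y^i$, and then $(e,i)$ is uncovered, a contradiction.

So if every vertex picks a uniform label from its set $T_v$, when that set is nonempty, each such edge is satisfied with probability at least $4/\ell^2$. The value is then at least $2/\ell^2>2\ell^{-3}$, and the formula is satisfiable.
\end{proof}

One would like to join two elements whenever they share a set, but this may create large cliques that lie in no set. We prevent this by first splitting every set into blocks with small pairwise intersections.

\begin{lemma}\label{lem:split}
Consider a feasible set cover instance on a universe $U$ in which all set sizes and frequencies are at most $D$, and let $q=2D^3$. In time $|U|^{O(1)}2^{\poly(D)}$ one can build a graph $H$ of maximum degree $\poly(D)$ with $q\tau/2\le\cc(H)\le q\tau$.
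\end{lemma}
\begin{proof}
Take $y^1,\dots,y^M\in[q]^D$ from Lemma~\ref{lem:box} with $\eta=q^{-2}$. For each element $e$, number the sets containing it, and let $j(e,S)\in[D]$ be the number given to $S$. The vertex set of $H$ is $U\times[M]$. For a set $S$ and $a\in[q]$, define the \emph{block}
\[
S^a=\{(e,i):e\in S,\ y^i_{j(e,S)}=a\}.
\]
Two distinct vertices are adjacent if some block contains both. Each vertex lies in at least one and at most $D$ blocks, so the degree is at most $D^2M=\poly(D)$. The $q$ blocks of $S$ partition $S\times[M]$. Hence $\cc(H)\le q\tau$.

Blocks of the same set are disjoint. For distinct sets $S,T$ and an element $e\in S\cap T$, the condition $(e,i)\in S^a\cap T^b$ fixes two different coordinates of $y^i$. It therefore holds for at most $M(q^{-2}+\eta)=2M/q^2$ indices $i$. Thus any two blocks share at most $2DM/q^2$ vertices.

Let $Q$ be a clique contained in no block, and fix $z\in Q$. The at most $D$ blocks through $z$ cover $Q$. For each such block $Y$ there is a vertex $z'\in Q\setminus Y$. The at most $D$ blocks through $z'$ are all different from $Y$, and they cover $Q\cap Y$. Consequently
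\[
|Q|\le D^2\cdot2DM/q^2=M/q.
\]

Now take a minimum clique cover. Suppose that $m_1$ of its cliques are contained in blocks and $m_2$ are not. Mark one containing block for each of the first $m_1$ cliques. Let $x_S$ be the fraction of the $q$ blocks of $S$ that are marked, so $\sum_Sx_S\le m_1/q$.

The vertex $(e,i)$ lies in no marked block exactly when $y^i$ lies in a certain box of volume $\prod_{S\ni e}(1-x_S)$. All such vertices are covered by the other $m_2$ cliques. Therefore
\[
M\sum_{e\in U}\Big(\prod_{S\ni e}(1-x_S)-\eta\Big)\le m_2\cdot\frac Mq.
\]
Select each set $S$ independently with probability $x_S$, and add one set for each element left uncovered. Using $|U|\le D\tau$, we get
\[
\tau\le\sum_Sx_S+\sum_{e\in U}\prod_{S\ni e}(1-x_S)\le\frac{m_1+m_2}q+\eta|U|\le\frac{\cc(H)}q+\frac\tau2.\qedhere
\]
\end{proof}

Lemma~\ref{lem:cc} follows by applying Lemma~\ref{lem:split} to the instance of Lemma~\ref{lem:setcover}, with $D=2^{O(\ell)}$ and $K=qK_0$.

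\end{document}
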